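\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}

\title{Stochastic phase process of one-dimensional quasi-condensates from the quantum Gibbs state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the exact quantum Gibbs state of two tunnel-coupled one-dimensional Bose gases in the thermodynamic limit, at any fixed ratio of temperature to chemical potential. We prove that, as the Luttinger parameter grows, the interference statistics on the scale of the thermal coherence length converge to those of a stationary diffusion of the relative phase. Its drift is periodic and reduces to that of the Ornstein-Uhlenbeck process for strong phase locking. No classical-field, harmonic or low-energy approximation is made. Earlier rigorous classical limits required a confined system at a temperature far above the chemical potential.
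\end{abstract}

\maketitle

Matter-wave interference gives direct access to the fluctuations of one-dimensional (1D) Bose gases. It has been used to record the full distribution of the fringe contrast \cite{Hoff}, the phase correlations of a Josephson junction \cite{Betz} and their non-Gaussian higher orders \cite{Schw}. The theory of these measurements rests on the picture of a quasi-condensate with a fluctuating phase \cite{Petrov,MC,WB,GADP}. Stimming, Mauser, Schmiedmayer and Mazets \cite{SMSM} compared quantum and thermal noise within Bogoliubov theory and proposed that, at long distances, the relative phase is an Ornstein-Uhlenbeck process in space. Beck, Mazets and Schweigler \cite{BMS} removed the harmonic approximation and obtained a nonlinear It\^o equation, starting from classical fields (see also \cite{GM}). Quantum effects at finite temperature have been studied within the effective sine-Gordon model \cite{Toth}.

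A basic question is whether such a stochastic process follows from the many-body Hamiltonian at the temperatures where it is used. Convergence of quantum Gibbs states to classical field measures was proved in Refs.~\cite{LNR,FKSS}, and the corresponding limit of the equilibrium condition in Ref.~\cite{AFPR}. These theorems concern a confined system at $k_\mathrm{B}T\sim{\cal K}\mu$, where $\mu$ is the chemical potential and the Luttinger parameter ${\cal K}$ tends to infinity. There the modes at the healing length are highly occupied. The examples of Ref.~\cite{SMSM} have instead ${\cal K}\approx50$ and $k_\mathrm{B}T<\mu$. Zero-point motion is then important at the healing length, and one coherence length contains of order ${\cal K}$ healing lengths and ${\cal K}^2$ atoms. In this Letter we derive the process in that regime, for an infinite system and including the nonlinearity of the tunnel coupling. The limiting equation is that of Ref.~\cite{BMS}. What is new is the proof that it is the exact limit of the quantum state.

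We take two gases with contact repulsion $g$ on a ring of length $\ell$, and use units $\hbar=m=k_\mathrm{B}=\mu=1$. With $n=\mu/g$ we have ${\cal K}=\pi n$, and the Hamiltonian of Refs.~\cite{WB,SMSM} is, up to a constant,
\begin{equation}
H=\sum_{j=1}^2\int dz\Big[\tfrac12\partial\psi_j^\dag\partial\psi_j+\frac{\psi_j^{\dag2}\psi_j^2}{2n}-\psi_j^\dag\psi_j+\frac n2\Big]+V,\qquad V=J\,\dG(1-\sigma_x).
\label{H}
\end{equation}
Here $\dG$ denotes second quantization, and the Pauli matrices act on the index $j$. Averages $\langle\cdot\rangle$ refer to the grand-canonical state $\rho=e^{-\beta H}/Z$. The inverse coherence length is $\kappa=1/(\beta n)$, and one such length holds $\cN=n/\kappa$ atoms of each gas. We write $s=\kappa z$ and $J=q^2\kappa^2/4$, so that $q=1/(\kappa l_J)$ with the locking length $l_J=1/(2\sqrt J)$.

Let $\Psi_0>0$ be the $2\pi$-periodic ground state of the Mathieu operator ${\cal M}=-\partial_\theta^2-\frac12q^2\cos\theta$. Let $\theta(s)$ solve
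\begin{equation}
d\theta=2\,\partial_\theta\ln\Psi_0(\theta)\,ds+\sqrt2\,dB_s ,
\label{sde}
\end{equation}
where $B_s$ is a Brownian motion and $\theta$ modulo $2\pi$ has the stationary density $\Psi_0^2$. For a bounded function $\eta$ of compact support, the quantum and classical interference amplitudes are
\[
\hat A[\eta]=\cN^{-1}\int dz\,\eta(\kappa z)\,\psi_2^\dag\psi_1,\qquad A[\eta]=\int ds\,\eta(s)\,e^{i\theta(s)} .
\]

\emph{Theorem. Fix $\beta>0$ and $q\ge0$. Let $n\to\infty$ and $\kappa\ell\to\infty$ at arbitrary relative rates; in particular, $\ell\to\infty$ may be taken first. Then the distribution in $\rho$ of any Hermitian polynomial in finitely many $\hat A[\eta]$ and $\hat A[\eta]^\dag$ converges weakly to that of the same polynomial in $A[\eta]$ and $\overline{A[\eta]}$. For polynomials of degree at most two, the mean converges as well.}

Choosing $\eta=1_{[0,\kappa L]}$ with $\kappa L$ fixed gives the full distribution $W(\alpha)$ of $\alpha=\hat A^\dag\hat A/\langle\hat A^\dag\hat A\rangle$, with quantum noise and shot noise included before the limit. For $q=0$, Eq.~(\ref{sde}) is exactly the process of Ref.~\cite{SMSM}. For large $q$ the harmonic approximation $\Psi_0\propto e^{-q\theta^2/4}$ gives its Ornstein-Uhlenbeck drift $-\theta/l_J$ in the variable $z$.

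The proof uses the fact that gauge invariance fixes the statistics of the particle current exactly, as in the theory of superfluid response \cite{HM}. The current differs from $n$ times the phase gradient by the normal current of the excitations. Simple energy bounds allow this difference to be as large as the effect we seek, and they also allow of order one dark soliton per coherence length. We exclude both by a free-energy estimate, in the spirit of the one-block estimate of hydrodynamics \cite{GPV}. The Ward identity then becomes an integration-by-parts formula that determines the process.

Below, $o(\cdot)$ refers to the limit in the theorem, and $X\lesssim Y$ means $X\le CY$. Constants $c,C$ may depend on $\beta$, $q$ and the test functions. Operator inequalities are meant for quadratic forms.

We first bound the density fluctuations. For one gas and an interval $I$, let $N_I$, $\cT_I$ and $U_I$ be the atom number, kinetic energy and interaction energy in $I$, and put $H_I=\cT_I+U_I-N_I+n|I|/2$. These forms are additive in $I$. On the Fock space of $I$ they define operators with Neumann boundary conditions. We expand $\psi=a_0/\sqrt{|I|}+\phi$ in cosine modes $a_k$, $k\in\pi\mathbb N/|I|$, and set $h=-\frac12\partial^2$, $h_k=k^2/2$, $N_+=\sum_{k>0}a_k^\dag a_k\le|I|^2\cT_I$ and $S=\sum_{k>0}a_k^2$. For $|I|\ge1$ and large $n$,
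\begin{equation}
H_I\ge\tfrac12\cT_I+c\,\Phi_I-C|I|,\qquad \Phi_I=\frac{(N_I-n|I|)^2}{n|I|}.
\label{coer}
\end{equation}

To see this, consider $N$ atoms on a length $d\le1$ and lower the coupling to $g'\le1/n$. Dropping a square gives $U\ge(g'/2d)[N(N-1)-2NN_++a_0^{\dag2}S+S^\dag a_0^2]$. We have $|\langle\Psi,a_0^{\dag2}a_k^2\Psi\rangle|\le N\|a_k^\dag\Psi\|\|a_k\Psi\|$ and $\sum h_k^{-1}=d^2/3$. Hence the pair terms contribute at least $-\cT/8-C(g'N)^2(N_++1)$. For a small constant $c_0$ it follows that
\begin{equation}
\tfrac12\cT+U\ge\frac{g'N(N-1)}{2d}-C(g'N)^2\qquad\text{if }g'Nd\le c_0 .
\label{cell}
\end{equation}
Cut $I$ into pieces with $d^2$ between $c_0/128$ and $c_0/32$. If a piece has $N\le c_0n/d$, Eq.~(\ref{cell}) with $g'=1/n$ gives Eq.~(\ref{coer}) for it.

For larger $N$ we subdivide. On a length $d'$ with $N'$ atoms, Eq.~(\ref{cell}) with $g'=\min[1/n,c_0/(N'd')]$ yields $\frac12\cT+U\ge a(N'-a)/(4nd')$ for every $1\le a\le c_0n/d'$. Apply this to $j=\lceil(Nd/c_0n)^{1/2}\rceil$ equal parts with $a=N/2j$. The sum is $N^2/(16nd)$, which suffices because $N\ge32nd$. Summing over the pieces with the Cauchy-Schwarz inequality proves Eq.~(\ref{coer}).

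We will also use the free-boson bound $\Tr e^{-a(\cT_I+\Phi_I)}\le C_a\sqrt{n|I|}\,e^{C_a|I|}$, valid for $a>0$.

Next we compare the free energy with that of the Bogoliubov Hamiltonian
\[
H_\mathrm{B}=\sum_{k>0}\big[(h_k+1)a_k^\dag a_k+\tfrac12(a_k^2+a_k^{\dag2})\big].
\]
With $\varepsilon_k=\sqrt{h_k(h_k+2)}$, its free energy per unit length is
\[
{\cal F}=\int_0^\infty\frac{dk}\pi\Big[\frac{\varepsilon_k-h_k-1}2+\beta^{-1}\ln(1-e^{-\beta\varepsilon_k})\Big].
\]
On the ring, put $\psi_j=\sqrt n+\phi_j$. Take as a trial state the Gibbs state of $H_\mathrm{B}$ for the real modes with $k>k_0$, and the vacuum of $\phi_j$ for the others. The cubic terms have zero mean. By Wick's theorem the quartic terms and $V$ contribute at most $C(k_0)\ell/n$. Letting $k_0\to0$ after the limit, we obtain
\begin{equation}
-\ln Z\le\beta\ell\,[2{\cal F}+o(1)].
\label{upper}
\end{equation}
Since $V\ge0$, Eq.~(\ref{coer}) gives $\Tr e^{-\beta H/2}\le e^{C\ell}$, and so $\langle H\rangle\lesssim\ell$. Translation invariance and Eq.~(\ref{coer}) now imply, for $|I|\ge1$,
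\begin{equation}
\langle\cT_I\rangle\lesssim|I|,\qquad\langle U_I\rangle\lesssim n|I|,\qquad\langle(N_I-n|I|)^2\rangle\lesssim n|I|^2 .
\label{apriori}
\end{equation}

For the matching lower bound we use boxes with $D\le|I|\le3D$, where $D=\ln^2n$. Put $M=n^{1/8}$. Let $y$ be a Hermitian one-body operator that annihilates constants and obeys $\pm y\le h/8$. Define $Z_\mathrm{B}(y)=\Tr e^{-\beta[H_\mathrm{B}-\dG(y)]}$, and note that $|\ln Z_\mathrm{B}(y)|\lesssim D$. Then, uniformly in $y$,
\begin{equation}
\ln\Tr e^{-\beta(H_I-R_I)}\le\ln Z_\mathrm{B}(y)+o(D),\qquad R_I=\dG(y)+\tfrac18\cT_I\,1(N_+>M).
\label{box}
\end{equation}
The bound remains true if the last term of $R_I$ is omitted.

We prove it by the methods of mean-field Bogoliubov theory \cite{Seir}. By Eq.~(\ref{coer}), $H_I-R_I\ge\cT_I/4+c\Phi_I-CD$. Thus the sectors with $|N-n|I||>n^{2/3}$ contribute at most $\exp(CD-cn^{1/9})$ to the trace. In the other sectors we use the identity
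\begin{align*}
H_I={}&\cT_I+\frac{\Phi_I}2+\frac{2NN_+-N-3N_+^2+N_+}{2n|I|}+U_2+U_3+\frac1{2n}\int\phi^{\dag2}\phi^2,\\
U_2={}&\frac{a_0^{\dag2}S+\mathrm{h.c.}}{2n|I|},\qquad U_3=\frac{a_0^\dag\int\phi^\dag\phi^2+\mathrm{h.c.}}{n\sqrt{|I|}} .
\end{align*}
The Cauchy-Schwarz inequality in $k$ gives $S^\dag S\le|I|^2\cT_IN_+$ and $\int\phi^{\dag2}\phi^2\le|I|\cT_IN_+$. On $N_+\le M+2$ we therefore have
\[
\pm U_2\lesssim D\sqrt M(\cT_I+1),\qquad\pm U_3\lesssim M\sqrt{D/n}\,(\cT_I+1).
\]
Label the states of the sector by their excited occupation numbers. Then $a_0^{\dag2}$ acts as the factor $n|I|[1+O(n^{-1/3})]$, so $H_I\ge H_\mathrm{B}-n^{-1/4}\cT_I-2$ on this subspace.

Now localize with smooth functions of $N_+/M$ whose squares sum to one, supported in $N_+\le M$ and $N_+\ge M/2$. Only $U_2$ and $U_3$ change $N_+$, and they enter the localization error with coefficients $O(M^{-2})$. This error is at most $n^{-1/6}(\cT_I+1)$. By the min-max principle, the trace is bounded by the sum of the two localized traces. The second has $\cT_I\ge n^{1/9}$ and again contributes at most $\exp(CD-cn^{1/9})$. The first is at most $CZ_\mathrm{B}(y+2n^{-1/6}h)$, which is at most $CZ_\mathrm{B}(y)$ by convexity of $\ln Z_\mathrm{B}$. The sum over $N$ adds $O(\ln n)=o(D)$ to the logarithm. This proves Eq.~(\ref{box}).

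We now pass to a window $\Lambda$ of length $w\asymp1/\kappa$ that contains the supports of all test functions. Divide it into cells $b$ of fixed length $r\ge1$. Choose two partitions of $\Lambda$ into boxes made of cells, so that each pair of adjacent cells lies in a box of at least one partition. For a state $\omega$ with restriction $\omega_\Lambda$ and entropy ${\cal S}(\omega_\Lambda)$, set
\[
{\cal G}(\omega)=\beta\,\omega(H^{(1)}_\Lambda+H^{(2)}_\Lambda)-{\cal S}(\omega_\Lambda)-2\beta{\cal F}w .
\]
Cover the ring by translates of $\Lambda$ and one remaining interval of length between $w$ and $2w$. Subadditivity of entropy and Eqs.~(\ref{coer}) and (\ref{upper}) give ${\cal G}(\rho)\le o(w)$.

Conversely, let $R=\sum_IR_I$ act on one gas, with $I$ running over one partition. The integrand of ${\cal F}$ increases with $k$, so $\ln Z_\mathrm{B}(0)\le-\beta{\cal F}|I|$. The Gibbs principle and Eq.~(\ref{box}) then give, for every $\omega$,
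\[
{\cal G}(\omega)\ge\beta\omega(R)-\Delta-o(w),\qquad\Delta=\sum_I\ln\frac{Z_\mathrm{B}(y_I)}{Z_\mathrm{B}(0)} .
\]
For any operator $0\le F\le1$, write $\rho=p\omega+(1-p)\omega'$ with $p\omega=\rho^{1/2}F\rho^{1/2}$. The entropy of mixing is at most $\ln2$, so $p{\cal G}(\omega)+(1-p){\cal G}(\omega')\le{\cal G}(\rho)+\ln2$. Using the lower bound with $R=0$ for $\omega'$, we find, uniformly in $F$,
\begin{equation}
\beta\,\Tr(\rho^{1/2}F\rho^{1/2}R)\le\max(\Delta,0)+o(w).
\label{master}
\end{equation}

Two consequences follow with $F=1$. Let $N_+^b$ count the atoms in cells $b$ and $b+1$ that are orthogonal to the constant function on their union. Then
\begin{equation}
\sum_I\langle\cT_I\,1(N_+>M)\rangle=o(n),\qquad\sum_b\langle N_+^b\rangle\lesssim rn+o(n),
\label{two}
\end{equation}
with a constant independent of $r$. The first bound is the case $y=0$. For the second take $y=\min(h,r^{-2})/8$. A Bogoliubov mode has occupation $O(1/h_k)$, so $\Delta\lesssim w/r$. Splitting a function at $k=1/r$ and using the Poincar\'e inequality on its slow part shows that $\sum_{b,b+1\subset I}N_+^b\lesssim r^2\dG(y)$.

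How large is the normal current? Choose a real $u\in C_c^\infty(0,1)$ with $\int u^2=1$ and $\bar u=\int u\ge1/2$. Let $u_b$ be its normalized copy in cell $b$. Define $\chi_b$, supported in cells $b$ and $b+1$, by $\chi_b'=(u_b-u_{b+1})/(\bar u\sqrt r)$. It rises from 0 to 1 and returns, and $\int\chi_b=r$. For a real step function $\gamma(s)$ of compact support, with cell averages $\gamma_b$, put $G=\sum\gamma_b\chi_b$ and
\begin{align*}
P&=n^{-1}\dG(p_G\sigma_z),& p_G&=-\tfrac i2(G\partial+\partial G),\\
\tilde P&=n^{-1}\dG\Big(\sum_b\gamma_b\tilde p_b\sigma_z\Big),&\tilde p_b&=\frac{|u_b\rangle\langle u_{b+1}|-|u_{b+1}\rangle\langle u_b|}{2i\bar u^2r}.
\end{align*}
Thus $P$ is the exact relative current, while $\tilde P$ measures coarse-grained phase differences. We claim that, at fixed $r$ and $u$,
\begin{equation}
\|\rho^{1/2}(P-\tilde P)\rho^{1/2}\|_1=o(1).
\label{normal}
\end{equation}

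The definition of $\chi_b$ ensures that $p_{\chi_b}-\tilde p_b$ annihilates constants. Assign each $b$ to a box containing both its cells, and let $y=\sum\gamma_b(p_{\chi_b}-\tilde p_b)$ be the sum for one box. By the Poincar\'e inequality, $\|yv\|\lesssim\|v'\|$ and $\pm y\lesssim rh$. Let $y_<$ be the compression of $y$ to $k\le k_1$. Then $\pm(y-y_<)\lesssim h/k_1$. Since $\rho^{1/2}F\rho^{1/2}\le\rho$, these remainders contribute $O(w/k_1)$ to $\Tr[\rho^{1/2}F\rho^{1/2}\sum_I\dG(y)]$.

In the cosine basis $y_<=i\Omega$, with $\Omega$ real and antisymmetric and $\Omega h^{-1}\Omega^\mathsf{T}\le C$. Writing $a_k=(x_k+i\pi_k)/\sqrt2$, we have, up to a $t$-independent constant,
\[
H_\mathrm{B}-t\,\dG(y_<)=\tfrac12\big|h^{1/2}\pi+t\,h^{-1/2}\Omega^\mathsf{T}x\big|^2+\tfrac12\,x\cdot(h+2-t^2\Omega h^{-1}\Omega^\mathsf{T})x .
\]
The diamagnetic inequality \cite{dia} lets us drop the vector potential in the first term. What remains is bounded below by replacing $h_k+2$ with $h_k+2-Ct^2$ for $k\le k_1$. For small $|t|$ this changes $\ln Z_\mathrm{B}$ by $O(t^2)$ per mode, uniformly in $k$. So Eq.~(\ref{master}) applies to $\pm ty_<$ with $\Delta\lesssim t^2k_1w$. Altogether,
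\[
\big|\Tr[\rho^{1/2}F\rho^{1/2}(P-\tilde P)]\big|\lesssim k_1^{-1}+tk_1+o(1)/t .
\]
Letting $t\to0$ and then $k_1\to\infty$ proves Eq.~(\ref{normal}).

To use this bound we need the operators to commute approximately with $\rho$. As in Ref.~\cite{DLS}, this follows from a double commutator. From now on a quantity is called \emph{negligible} if it vanishes when the limit of the theorem is followed by $r\to\infty$. We write $\approx$ for a negligible difference, measured in trace norm for operators.

For Hermitian $B$ put $\fd(B)=\|[B,\rho^{1/2}]\|_2^2$. Then
\begin{equation}
\|\rho^aB\rho^{1-a}-\rho^{1/2}B\rho^{1/2}\|_1^2\le\fd(B)\le\tfrac14\beta E''(0),\qquad0\le a\le1,
\label{skew}
\end{equation}
where $E(t)=\langle e^{-itB}He^{itB}\rangle$. Indeed, let $p_i$ be the eigenvalues of $\rho$ and $E_i$ the energies. For $a\le1/2$, factor out $\rho^{1/2}$ on the right and note that $p_i^ap_j^{1/2-a}$ lies between $\sqrt{p_i}$ and $\sqrt{p_j}$. Taking adjoints covers $a\ge1/2$. For the second inequality use
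\[
E(t)+E(-t)-2E(0)=\sum_{ij}|(e^{itB})_{ij}|^2(E_i-E_j)(p_j-p_i),
\]
Fatou's lemma, and $4(\sqrt{p_i}-\sqrt{p_j})^2\le(p_i-p_j)\ln(p_i/p_j)$.

For $B=P$, the unitary transports the two gases along the flows of $\pm G/n$. If $\jmath$ is the Jacobian of the flow, the kinetic and interaction densities become $\frac12|\jmath\,\partial\psi+\frac12\jmath'\psi|^2$ and $\jmath\,\psi^{\dag2}\psi^2/2n$. Each $t$-derivative of $\jmath$ or $\jmath'$ brings a factor $O(1/nr)$. The tunnel term contributes at most $CJn^{-2}\langle\cT_\Lambda+N_\Lambda\rangle$. By Eq.~(\ref{apriori}), $E''(0)\lesssim(nr)^{-2}nw\lesssim r^{-2}$.

Next let $B=\dG(m)$, where $m$ is a matrix in the modes $u_b$ of both gases, has entries $O(1/nr)$, and couples only equal or adjacent cells. The unitary replaces $\psi$ by $e^{itm}\psi$. For $j=1,2$, the field $(m^j\psi)(z)$ annihilates a mode of squared norm $O((nr)^{-2j}/r)$ supported within a few cells of $z$. The same holds for its $z$-derivative. The Cauchy-Schwarz inequality gives
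\[
E''(0)\lesssim(nr)^{-2}\Big\langle\cT_\Lambda+N_\Lambda+U_\Lambda+\frac1{nr}\sum_bN_b^2\Big\rangle\lesssim r^{-2},
\]
where both gases are summed over. Hence $\fd(P)$ and $\fd(\tilde P)$ are negligible, and Eqs.~(\ref{normal}) and (\ref{skew}) give
\begin{equation}
\int_0^1\rho^aP\rho^{1-a}da\approx P\rho\approx\tilde P\rho .
\label{PP}
\end{equation}

We also need that a bounded one-body operator sees only the flat cell modes $e_b=1_b/\sqrt r$. Let $\Pi$ project onto their span. Let $\nu_b$ count the atoms in cell $b$ orthogonal to $e_b$, and $\nu=\sum\nu_b$. For an operator $y$ on $\Lambda$,
\begin{equation}
\|y\|\lesssim1,\quad\Pi y\Pi=0\qquad\Longrightarrow\qquad\cN^{-2}\langle\dG(y)^\dag\dG(y)\rangle=o(1).
\label{flat}
\end{equation}
The diagonal terms in this square are $O(\cN)$, and the pair terms are at most $C\langle N_\Lambda^2\rangle^{1/2}\langle N_\Lambda\nu\rangle^{1/2}$. Now $\nu\le N_\Lambda$ and $\langle\nu\rangle\lesssim r^2w=o(\cN)$, while $(N_\Lambda/\cN)^2$ is uniformly integrable by Eq.~(\ref{apriori}). This proves Eq.~(\ref{flat}).

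We can now state the Ward identity. Let $f(s)$ be continuous, piecewise linear and compactly supported, and take $\gamma=f'$. The compactly supported primitive $\tilde f$ of $\kappa G$ equals $f(\kappa z)+O(\kappa r)$. The operator $Q=\frac12\dG(\tilde f\sigma_z)$ shifts the relative phase by $\tilde f$, and
\[
i\beta[H,Q]=\tfrac12P+\tau,\qquad\tau=-\frac{q^2}{4\cN}\dG(\tilde f\sigma_y).
\]
In the eigenbasis of $H$ this reads $i[Q,\rho]=\int_0^1\rho^a(\frac12P+\tau)\rho^{1-a}da$. By Eq.~(\ref{flat}), $\tau$ is close in mean square to the operator obtained by replacing $\tilde f$ with $\sum_b\tilde f_b|u_b\rangle\langle u_b|/\bar u^2$, where $\tilde f_b$ is the cell average. That operator is of the type $\dG(m)$ above. Since $\fd(B)\le4\langle B^2\rangle$, the quantity $\fd(\tau)$ is negligible too. Therefore
\begin{equation}
i[Q,\rho]\approx(\tfrac12\tilde P+\tau)\rho .
\label{ward}
\end{equation}

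A second exact property bounds the current for any $\gamma$. The vector potential $tG\sigma_z$ cannot increase the partition function, because $J\ge0$ \cite{dia}. At second order in $t$ this gives
\[
\int_0^1\Tr(P\rho^aP\rho^{1-a})\,da\le\frac{\langle\dG(G^2)\rangle}{\beta n^2}=2\|\gamma\|_2^2+o(1).
\]
The left side is at least $\Tr(P\rho^{1/2}P\rho^{1/2})=\langle P^2\rangle-\fd(P)/2$. Hence
\begin{equation}
\langle P^2\rangle\le2\|\gamma\|_2^2+\text{negligible}.
\label{var}
\end{equation}

It remains to turn these operator statements into statements about a random phase. Let $\lambda_b=\sqrt{nr}\,\zeta_b$ be the coherent amplitudes of the modes $e_b$, drawn from the Husimi distribution of $\rho$, and let $\E$ denote the average. We suppress the gas index where possible. The numbers $\nu_b$ can be measured jointly with the $\lambda_b$. Put
\[
x_b=|\zeta_b|^2+\frac{\nu_b}{nr}-1,\qquad\delta_b^2=|\zeta_{b+1}-\zeta_b|^2+\frac{\nu_b+\nu_{b+1}}{nr}.
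\]
For a mode with occupation $j$, the variable $|\lambda|^2$ has mean and variance $j+1$. Equations (\ref{apriori}) and (\ref{two}) thus give
\begin{equation}
\E\,x_b^2\lesssim1/n,\qquad\sum_b\E\,x_b^2\lesssim1/r,\qquad\sum_b\E\,\delta_b^2\lesssim1 .
\label{sums}
\end{equation}

Moreover, $\max_b\delta_b\to0$ in probability, which is the absence of solitons. To see this, note that $N_+^b$ is the sum of $\nu_b$, $\nu_{b+1}$ and the occupation of the mode $(e_{b+1}-e_b)/\sqrt2$. Chebyshev's inequality gives $\mathrm{Prob}(\delta_b>\epsilon)\le C_{\epsilon,r}\langle\min[1,(N_+^b+1)^2/n^2]\rangle$. In a box containing both cells, $N_+^b$ commutes with $N_+$ and does not exceed it. Also $\sum_b(N_+^b+1)\le C_r\cT_I$ on $N_+>M$. Summing over $b$, we get
\[
\sum_b\mathrm{Prob}(\delta_b>\epsilon)\le C_{\epsilon,r}\Big[\frac{wM^2}{n^2}+\frac1n\sum_I\langle\cT_I1(N_+>M)\rangle\Big]=o(1).
\]

When all $\delta_b$ and $|x_b|$ are small,
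\[
\big|\arg(\zeta_{b+1}/\zeta_b)-\mathrm{Im}\,\bar\zeta_b\zeta_{b+1}\big|\lesssim\delta_b\,(|x_b|+|x_{b+1}|+\delta_b^2).
\]
By Eq.~(\ref{sums}), the sum of these errors is negligible in probability. Define $X(s)=\zeta_{1b}\bar\zeta_{2b}$, with $b$ the cell containing $s/\kappa$, and
\[
\Theta[\gamma]=\sum_b\gamma_b\,\mathrm{Im}(\bar\zeta_{1b}\zeta_{1,b+1}-\bar\zeta_{2b}\zeta_{2,b+1}).
\]
Let $\theta_n(s)$ start at $\arg X(0)$ and have increments $\theta_n(s')-\theta_n(s)=\Theta[1_{[s,s']}]$. The angles telescope, so $X(s)-e^{i\theta_n(s)}$ is negligible in probability.

Call $F$ a test function if it is a bounded $C^1$ function, with bounded gradient, of finitely many $\Theta[\gamma]$ and $X(s)$. Its gradient with respect to all amplitudes obeys $\E|\partial_\lambda F|^2\lesssim1/nr$, by Eq.~(\ref{sums}) and because each $\gamma$ has finitely many jumps. Let $F^\wedge$ be the anti-Wick operator of $F$. It satisfies $\langle F^\wedge\rangle=\E F$, $\|F^\wedge\|\le\sup|F|$, $F^\wedge F^{\wedge\dag}\le(|F|^2)^\wedge$ and
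\[
F^\wedge a_i^\dag a_j=\big(\bar\lambda_i\lambda_jF-\delta_{ij}F-\bar\lambda_i\,\partial F/\partial\bar\lambda_j\big)^\wedge .
\]
For a traceless matrix $m$ of norm $O(1/nr)$ in a bounded number of modes per cell, it follows that
\begin{equation}
\langle F^\wedge\dG(m)\rangle=\E[F\,\bar\lambda\cdot m\lambda]+o(1).
\label{wick}
\end{equation}
Applied to the flat compression of $\tau$, this gives $\langle F^\wedge\tau\rangle\approx\frac12q^2\,\E[F\int f\,\mathrm{Im}X\,ds]$.

For $\tilde P$, include in the Husimi distribution the normalized components of $u_b$ orthogonal to $e_b$, with amplitudes $\sqrt{nr}\,\xi_b$. Equation (\ref{two}) gives $\sum\E|\xi_b|^2\lesssim1$. The form $\bar\lambda\cdot m\lambda$ is then $\Theta[\gamma]$ with $\zeta_b$ replaced by $\zeta_b+\xi_b\sqrt{1-\bar u^2}/\bar u$. The cross terms involve
\[
\sum_b\mathrm{Im}\,\bar\xi_b(\gamma_b\zeta_{b+1}-\gamma_{b-1}\zeta_{b-1}).
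\]
By Eq.~(\ref{sums}), the replacement changes $\Theta$ by at most $C\sqrt{1-\bar u^2}$ in mean absolute value, with $C$ independent of $u$ and $r$. This error disappears when we finally let $\bar u\to1$, since the conclusions below do not involve $u$.

Finally, split $\tilde f$ into its cell averages and a remainder. The averages rotate the amplitudes exactly. They contribute $\E[\delta_fF]$ to $\langle i[F^\wedge,Q]\rangle$, up to a negligible error, where $\delta_fX=ifX$ and $\delta_f\Theta[\gamma]=\int\gamma f'ds$. Here we used $\E|\bar\zeta_b\zeta_{b+1}-1|\to0$ on average over $b$. The remainder maps $e_b$ to a mode $v_b$ of norm $O(\kappa r)$ that is orthogonal to all flat modes. Its commutator with $F^\wedge$ is a sum of terms $a^\dag(v_b)(\partial F/\partial\bar\lambda_b)^\wedge$ and their counterparts with $a(v_b)$. Its mean is therefore $O(\kappa r\sqrt{\cN/nr})=o(1)$.

Testing Eq.~(\ref{ward}) against $F^\wedge$, and using Eqs.~(\ref{PP}) and (\ref{var}), we arrive at
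\begin{align}
\E\Big[F\Big(\tfrac12\Theta[f']+\tfrac12q^2\int f\,\mathrm{Im}X\,ds\Big)\Big]&\approx\E[\delta_fF],\label{ibp}\\
\big|\E[F\,\Theta[\gamma]]\big|&\le\sqrt2\,\|\gamma\|_2\,(\E|F|^2)^{1/2}+\text{negligible}.\label{dual}
\end{align}
The errors depend only on bounds for $F$, its gradient and its number of arguments, and on the size, support and number of jumps of the step functions. By a diagonal argument we may let $r$ grow so slowly with $n$ that all of them tend to zero.

Taking for $F$ smooth truncations of $\Theta$ and of its sign in Eq.~(\ref{dual}) shows that $\Theta[\gamma]$ is uniformly integrable. It also shows that every subsequence has a further one along which $\theta_n$ converges in finite-dimensional distributions to a process $\theta$ with
\begin{equation}
\E[\theta(s)-\theta(s')]^2\le2|s-s'| .
\label{incr}
\end{equation}
The corresponding first-moment bound for $\theta_n$ lets us approximate integrals of $X$ by Riemann sums, uniformly along the sequence. These integrals therefore converge jointly with $\theta_n$, and Eq.~(\ref{ibp}) holds exactly in the limit, with $X=e^{i\theta}$ and $\Theta[f']=\int f'd\theta$.

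Identities of this type characterize Gibbs measures on paths \cite{RZ}, and we give the short argument. Fix an interval $[-R,R]$ and reweight the law of $\theta$ by $\exp(-\frac12q^2\int_{-R}^R\cos\theta\,ds)$. The weight is a limit of test functions, and its variation cancels the sine term in Eq.~(\ref{ibp}). Take $f$ supported in $[-R,R]$ and $F=F_0e^{it\Theta[f']}$, where $F_0$ depends on $e^{i\theta(-R)}$ and $\theta(R)-\theta(-R)$. The reweighted mean $\varphi(t)$ of $F$ obeys $\varphi'=-2t\|f'\|_2^2\varphi$. So, given its endpoints, the reweighted path is a Brownian bridge with variance 2 per unit length.

Let $O$ be a bounded functional of the path on $[-a,a]$, invariant under $\theta\to\theta+2\pi$. By the Feynman-Kac formula, its mean in the original law, given endpoints $x$ and $x'$, is $K_R^O(x,x')/K_R^1(x,x')$. Here
\[
K_R^O=e^{-(R-a){\cal M}}K^Oe^{-(R-a){\cal M}},
\]
${\cal M}$ acts on the real line, and $K^O$ is the Feynman-Kac kernel on $[-a,a]$ with $O$ inserted. The lowest Bloch band of ${\cal M}$ has a unique minimum $E_0+dk^2+\dots$ at $k=0$, with $d>0$ and simple eigenfunction $\Psi_0$ \cite{East}. Laplace's method in the Bloch integral gives, uniformly in $x$ and $x'$ as $R\to\infty$,
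\[
K_R^O(x,x')=C_R\Big[\Psi_0(x)\Psi_0(x')\,(\Psi_0,K^O\Psi_0)\,e^{-(x-x')^2/8dR}+o(1)\Big].
\]
The scalar product is over one period, and $C_R$ does not depend on $O$. By Eq.~(\ref{incr}), $|x-x'|\le b\sqrt R$ with probability at least $1-4/b^2$. Letting $R\to\infty$ and then $b\to\infty$, we get
\[
\E\,O=\frac{(\Psi_0,K^O\Psi_0)}{(\Psi_0,K^1\Psi_0)} .
\]
This is the stationary law of Eq.~(\ref{sde}). The limit is unique, so the whole sequence converges.

We return to the operators $\hat A[\eta]$. They conserve the total atom number $N_\Lambda$ of both gases, and so does $\rho_\Lambda$. Restricting to $N_\Lambda\le4nw$ changes the state by $o(1)$ in trace norm and makes all $\hat A[\eta]$ uniformly bounded. In the restricted state, Eq.~(\ref{flat}) lets us replace each factor in a product by its flat compression. Anti-normal ordering then costs $O(w/r\cN)=o(1)$. Each joint moment thus converges to the corresponding moment of $\int\eta X\,ds$, that is, of $A[\eta]$. For bounded variables, convergence of moments implies weak convergence of distributions. For degree at most two, the restriction can be removed from the means because $(N_\Lambda/\cN)^2$ is uniformly integrable. This completes the proof.

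To conclude, the stochastic description of interference between 1D quasi-condensates becomes exact at weak coupling, for every fixed $k_\mathrm{B}T/\mu$ and every locking strength $q$, in the thermodynamic limit. The state itself stays quantum. By Eqs.~(\ref{upper}) and (\ref{box}), its free energy per unit length tends to $2{\cal F}$, which contains the zero-point energy and the Bose occupation of the Bogoliubov modes. This noise nevertheless drops out of $W(\alpha)$ at sampling lengths of order $1/\kappa$, where only $\kappa L$ and $\kappa l_J$ remain. We have not obtained a rate of convergence, and the proof does not treat $k_\mathrm{B}T/\mu\to0$ jointly with ${\cal K}\to\infty$ at a prescribed rate. Since integrability is not used, we expect the method to extend to miscible mixtures and spinor gases.

\end{document}
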